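\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Transverse exchange lowers the critical temperature]{Weak transverse exchange strictly lowers the critical temperature of the Ising ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

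\begin{abstract}
We study the spin-$\frac12$ XYZ ferromagnet on $\bbZ^d$, $d\ge2$. When one of its two transverse couplings is small, we bound every longitudinal correlation by that of the classical Ising model at a strictly higher temperature. As a consequence, a weak exchange $\Delta$ lowers the critical temperature of the XXZ model by an amount of exact order $\Delta^2$, and the critical temperature of the quantum XY model is strictly below that of the Ising model.

The proof represents the quantum model by a perturbed random-cluster measure. The perturbation is not known to be monotone, and we obtain stochastic domination from a Glauber dynamics that resamples blocks of many different sizes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The anisotropic Heisenberg ferromagnet, or XXZ model, is the Ising model with an additional term that lets neighbouring spins exchange their values. In terms of the Pauli matrices $X,Y,Z$, its Hamiltonian is
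\[
-\sum_{uv}\big(Z_uZ_v+\Delta\,(X_uX_v+Y_uY_v)\big).
\]
It interpolates between the Ising model at $\Delta=0$ and the isotropic quantum Heisenberg model at $\Delta=1$. It also describes a lattice gas of attracting hard-core bosons, in which $\Delta$ measures the quantum effects.

A basic question is in which direction the exchange moves the critical temperature. Since the perturbative and series computations of the 1960s \cite{Fis66,DW67}, it has been expected that the critical temperature goes down, and that the shift is quadratic for small $\Delta$. For classical ferromagnets, such questions are answered by the Griffiths inequalities, and the answer is made strict by the methods of \cite{AG91,BGK93}. For the quantum Heisenberg model, correlations are not monotone in the couplings \cite{HS69}, and this route is closed.

The existence of an ordered phase is well understood. It was proved for small $\Delta$ by Ginibre \cite{Gin69}, for all $\Delta<1$ by Kennedy \cite{Ken85}, and recently for $\Delta=1$ and $d\ge3$ in \cite{Ope26a}. General quantum perturbations can be controlled at low temperature \cite{BKU96,DFF96} and under a strong mixing condition \cite{RS26}. These results apply away from the critical point and do not detect the direction in which it moves. In dimension two, a branch of critical temperatures is constructed in \cite{Ope26b} for weak classical perturbations of finite range.

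The closest known result concerns the XY model, in which only one of the two transverse terms is present. Correlation inequalities are then available \cite{Gal71,Suz73,BLU16}, and they show that the critical temperature is at most that of the Ising model; see \cite{Pea79,BLU17}. To our knowledge, this bound was not known to be strict, and even its non-strict form was open for the XXZ model with small $\Delta\neq0$.

We settle both points in every dimension $d\ge2$. Our method needs one of the two transverse couplings to be small, and it does not reach the isotropic model.

\subsection{The model and its comparison with the Ising model}

A \emph{domain} is a finite connected subgraph $G=(V,E)$ of $\bbZ^d$ with at least two edges. For $J>0$ and real $a,b$, consider the operator
\[
H=-\sum_{uv\in E}\big(J\,Z_uZ_v+a\,X_uX_v+b\,Y_uY_v\big)
\]
on $(\bbC^2)^{\otimes V}$. The inverse temperature is absorbed in the three couplings. For $A\subset V$, let $Z_A=\prod_{u\in A}Z_u$ and
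\[
\langle Z_A\rangle_{J,a,b}=\frac{\tr(Z_Ae^{-H})}{\tr e^{-H}}.
\]
When $a=b=0$, this is the correlation $\langle\sigma_A\rangle_J$ of the Ising model on $G$ with coupling $J$ and free boundary condition, which is non-decreasing in $J$.

Rotating all spins by $\pi/2$ about the third axis exchanges $a$ and $b$. Rotating the spins of one sublattice by $\pi$ about this axis changes the signs of both. Neither operation affects $Z_A$, so we may assume that $a\ge|b|$.

\begin{theorem}[Comparison at weak exchange]\label{thm:weak}
Let $d\ge2$ and let $I\subset(0,\infty)$ be a compact interval. There exist $a_0,c,C>0$ such that for every domain, every $A\subset V$, every $J\in I$ and all $0\le b\le a\le a_0$,
\[
e^{-Ca^2|A|}\,\langle\sigma_A\rangle_{J-Ca^2}\ \le\ \langle Z_A\rangle_{J,a,b}\ \le\ \langle\sigma_A\rangle_{J-ca^2}.
\]
\end{theorem}

The upper bound is the main result of the paper, and the lower bound shows that it has the right order. The upper bound extends to large values of $a$, and $b$ may then have either sign.

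\begin{theorem}[Comparison with one strong transverse coupling]\label{thm:strong}
Let $d$ and $I$ be as above, and let $a_1>0$. There exist $b_0,\delta>0$ such that for every domain, every $A\subset V$, every $J\in I$, every $a\ge a_1$ and every $|b|\le b_0$,
\[
0\le\langle Z_A\rangle_{J,a,b}\le\langle\sigma_A\rangle_{J-\delta}.
\]
\end{theorem}

\begin{remark}\label{rem:edge}
On a graph with a single edge $uv$, one computes
\[
\langle Z_uZ_v\rangle_{J,a,b}=\tanh\Big(J-\frac12\log\frac{\cosh(a+b)}{\cosh(a-b)}\Big).
\]
This equals $\tanh J$ when $b=0$, which is why domains have at least two edges. It exceeds $\tanh J$ when $ab<0$, so the transverse terms do not always weaken correlations.
\end{remark}

\subsection{Consequences for the phase diagram}

Let $\beta_c\in(0,\infty)$ be the critical coupling of the Ising model on $\bbZ^d$. Fix a direction $(1,\Delta_1,\Delta_2)$ and take $(J,a,b)=\beta(1,\Delta_1,\Delta_2)$. Say that $\beta$ is \emph{disordered} if $\langle Z_xZ_y\rangle$ decays exponentially in $|x-y|$, uniformly in the domain. Say that $\beta$ is \emph{ordered} if
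\[
\inf_{x\in\bbZ^d}\ \liminf_{n\to\infty}\ \langle Z_0Z_x\rangle>0,
\]
the limit being taken along the boxes $[-n,n]^d$. Since monotonicity in $\beta$ is not available, we use two critical points:
\[
\beta_c^-=\inf\{\beta>0:\beta\text{ is not disordered}\}\ \le\ \beta_c^+=\inf\{\beta>0:\beta\text{ is ordered}\}.
\]
In the Ising model, every $\beta<\beta_c$ is disordered \cite{ABF87} and every $\beta>\beta_c$ is ordered \cite[Chapter 5]{Gri06}.

\begin{theorem}[Quantum shift of the critical point]\label{thm:xxz}
For every $d\ge2$ there exist $\Delta_0,c,C>0$ such that for $|\Delta|\le\Delta_0$, the XXZ ferromagnet, with direction $(1,\Delta,\Delta)$, satisfies
\[
\beta_c+c\Delta^2\le\beta_c^-\le\beta_c^+\le\beta_c+C\Delta^2.
\]
\end{theorem}

In particular, at the critical temperature of the Ising model, an arbitrarily weak exchange makes the two-point function decay exponentially.

\begin{theorem}[Strict bound for easy-plane models]\label{thm:xy}
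For every $d\ge2$ there exist $\Delta_0,\delta>0$ such that for $|\Delta|\le\Delta_0$, the model with direction $(1,1,\Delta)$ satisfies $\beta_c^-\ge\beta_c+\delta$. In particular, this holds for the quantum XY model, which is the case $\Delta=0$.
\end{theorem}

Section \ref{sec:classical} carries out the usual monotone coupling, which gives a comparison with a loss. In Section \ref{sec:enhanced} we prove a new criterion for stochastic domination by the random-cluster measure. Section \ref{sec:rep} expresses the quantum correlations through a measure to which this criterion applies. The four theorems are deduced in Section \ref{sec:proofs}.

\section{The classical comparison by a monotone coupling}\label{sec:classical}

We first see what standard tools give. The following argument combines the Poisson representations of T\'oth \cite{Tot93} and Aizenman and Nachtergaele \cite{AN94} with the coupling of Holley \cite{Hol74}, in its birth-and-death form \cite{Pre75}. It will also reduce Theorem \ref{thm:strong} to Theorem \ref{thm:weak}.

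\begin{proposition}\label{prop:crude}
If $|b|\le\min(a,J)$ and $0\le a'\le a-|b|$, then for all $A\subset V$,
\[
0\le\langle Z_A\rangle_{J,a,b}\le\langle Z_A\rangle_{J+|b|,\,a',\,0}.
\]
\end{proposition}

\begin{proof}
On the two spins of an edge, define
\[
\mathsf Q=\tfrac12(1+ZZ),\qquad \mathsf F=1+XX,\qquad \mathsf T=\tfrac12(1+XX\pm YY+ZZ),
\]
where the sign is that of $b$. Up to a constant,
\[
-H=\sum_{e\in E}\big(2(J-|b|)\,\mathsf Q_e+(a-|b|)\,\mathsf F_e+2|b|\,\mathsf T_e\big).
\]
In the basis where $Z$ is diagonal, these three matrices have entries in $\{0,1\}$. The matrix $\mathsf Q$ requires the two spins to be equal and leaves them unchanged. The matrix $\mathsf F$ flips both spins or neither. With the plus sign, $\mathsf T$ exchanges the spins. With the minus sign, it requires them to be equal and flips both or neither. In each case the support of the matrix is a subgroup of $\{\pm1\}^4$.

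Let $\bm$ be a Poisson process on $E\times[0,1]$ with marks $\mathsf Q,\mathsf F,\mathsf T$, whose intensities are the three coefficients above. Let $\Sigma(\bm)$ be the set of right-continuous trajectories $\sigma:[0,1]\to\{\pm1\}^V$ with $\sigma(0)=\sigma(1)$ that jump only at marks and obey the rule of every mark. It is a finite group under pointwise multiplication. Expanding the exponential shows that $\tr(Z_Ae^{-H})$ is a constant multiple of
\[
\EE\sum_{\sigma\in\Sigma(\bm)}\prod_{u\in A}\sigma_u(0).
\]
A non-trivial character of a finite group sums to zero. Hence $\langle Z_A\rangle$ is the probability, under the Poisson law tilted by $|\Sigma(\bm)|$, that $\prod_{u\in A}\sigma_u(0)=1$ for all $\sigma\in\Sigma(\bm)$.

The tilted law is reversible for the following dynamics. Each mark dies at rate $1$. A mark of type $\mathsf M$ is born at $(uv,t)$ at its Poisson intensity multiplied by $r_{\mathsf M}$, the factor by which its addition changes $|\Sigma(\bm)|$. These factors are as follows.
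\begin{itemize}
\item $r_{\mathsf Q}=1$ if $\sigma_u(t)=\sigma_v(t)$ throughout $\Sigma(\bm)$, and $r_{\mathsf Q}=1/2$ otherwise.
\item $r_{\mathsf F}=2$ if, once the mark is added, some trajectory flips there, and $r_{\mathsf F}=1$ otherwise.
\item $r_{\mathsf T}\le2r_{\mathsf Q}$. Indeed, the trajectories that do not flip at a new $\mathsf T$-mark form a subgroup of index at most $2$, and they are exactly those allowed by a $\mathsf Q$-mark at the same place.
\end{itemize}

Let $\bm'$ be a configuration of the model with couplings $(J+|b|,a',0)$. Write $\bm\lhd\bm'$ if every $\mathsf Q$-mark and every $\mathsf T$-mark of $\bm$ is at the position of a $\mathsf Q$-mark of $\bm'$, and every $\mathsf F$-mark of $\bm'$ is an $\mathsf F$-mark of $\bm$. Entrywise, $\mathsf Q\le\mathsf T$ and $\mathsf Q\le\mathrm{Id}\le\mathsf F$. Thus $\bm\lhd\bm'$ implies $\Sigma(\bm')\subset\Sigma(\bm)$, and this remains true after the same $\mathsf F$-mark is added to both. It follows that $r'_{\mathsf Q}\ge r_{\mathsf Q}$ and $r'_{\mathsf F}\le r_{\mathsf F}$, so the birth rates satisfy
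\[
2(J-|b|)r_{\mathsf Q}+2|b|r_{\mathsf T}\le2(J+|b|)r'_{\mathsf Q},\qquad a'r'_{\mathsf F}\le(a-|b|)r_{\mathsf F}.
\]
We can therefore couple the two dynamics, started from the empty configuration, so that $\lhd$ holds at all times; marks at the same position die together. Birth rates are bounded, so each dynamics returns to the empty configuration in finite mean time and converges in total variation to its reversible law. The inclusion $\Sigma(\bm')\subset\Sigma(\bm)$ gives the result.
\end{proof}

With $b=a'=0$ we recover the known bound for the XY model. For the XXZ model we only obtain $\beta_c^-\ge\beta_c/(1+|\Delta|)$. This loses a term of first order in $\Delta$, whereas the gain we are looking for is of second order. The coupling compares rates at a single place in the worst possible environment. In the next section we average over the environment before comparing.

\section{An enhanced comparison inequality for random-cluster measures}\label{sec:enhanced}

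We identify $\omega\in\{0,1\}^E$ with its set of open edges and write $k(\omega)$ for its number of clusters. The random-cluster measure with cluster weight $2$ is
\[
\phi_p(\omega)\propto p^{|\omega|}(1-p)^{|E\setminus\omega|}\,2^{k(\omega)}.
\]
We write $\mu\preceq\nu$ if $\mu(F)\le\nu(F)$ for all increasing $F$, where monotonicity is always meant in the weak sense. Set $\nabla_fh(\omega)=h(\omega\cup\{f\})-h(\omega\setminus\{f\})$. We write $f\sim e$ if $f$ and $e$ are distinct edges with a common endpoint, and we let $N(e)=\{e\}\cup\{f:f\sim e\}$.

For $B\subset E$, let $P_B$ and $\Cov_B$ denote expectation and covariance under $\phi_p$, conditionally on the edges outside $B$. We use the following standard facts \cite[Chapters 3 and 4]{Gri06}. The conditional law is the random-cluster measure of the multigraph obtained by contracting the open edges outside $B$ and deleting the closed ones. It satisfies the FKG inequality, and $P_B$ maps increasing functions to increasing functions. The one-edge probability $\pi_e=P_{\{e\}}\omega_e$ equals either $p$ or $p/(2-p)$.

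If $F$ is increasing and $\nabla_fh\le c_f$ for all $f\in B$, then applying the FKG inequality to $F$ and $\sum_{f\in B}c_f\omega_f-h$ gives
\begin{equation}\label{eq:fkg}
\Cov_B(F,h)\le\sum_{f\in B}c_f\Cov_B(F,\omega_f).
\end{equation}
For $B\subset B'$ we also have the total covariance formula
\begin{equation}\label{eq:total}
\Cov_{B'}(F,h)=P_{B'}\Cov_B(F,h)+\Cov_{B'}(P_BF,P_Bh).
\end{equation}

\begin{definition}
A function $\psi$ of the edges in $N(e)$ is \emph{repulsive} for $\phi_p$ if $\Cov_B(F,\psi)\le0$ for every increasing $F$, every $B\supset N(e)$ and every configuration outside $B$.
\end{definition}

Decreasing functions are repulsive. The example that we need is not decreasing in general, because its first factor is negative when $e$ is open.

\begin{lemma}\label{lem:repulsive}
Let $p\le\bar p<1$, and let $g\ge0$ be a decreasing function of the edges $f\sim e$. Then $\psi=(1-\omega_e/\bar p)\,g$ is repulsive for $\phi_p$.
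\end{lemma}

\begin{proof}
Apply \eqref{eq:total} to $\{e\}\subset B$. The first term is non-positive, since $\psi$ is decreasing in the variable $\omega_e$. Moreover $P_{\{e\}}\psi=(1-\pi_e/\bar p)\,g$ is a product of two non-negative decreasing functions. The second term is thus non-positive by the FKG inequality.
\end{proof}

In a fixed domain, tilting $\phi_p$ by a sum of repulsive functions lowers increasing expectations to first order in the strength of the tilt. Given a little slack, the next proposition makes this valid for a strength that does not depend on the domain, even when $p$ is critical.

\begin{proposition}[Enhanced comparison inequality]\label{prop:enhanced}
Let $d\ge2$, $M\ge1$ and $p_0\in(0,1/2)$. There exists $\varepsilon_0>0$ such that the following holds in every domain and for all $p\in[p_0,1-p_0]$. For each $e\in E$, let $\psi_e$ be a function of the edges in $N(e)$ that is repulsive for $\phi_p$ and satisfies $|\psi_e|\le M$. Let $D$ be a function with $1\le\nabla_fD\le M$ for all $f\in E$. Then for $0\le\varepsilon\le\varepsilon_0$, the probability measure
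\[
\mu\propto\exp\Big(\varepsilon\sum_{e\in E}\psi_e-\varepsilon D\Big)\,\phi_p
\]
satisfies $\mu\preceq\phi_p$.
\end{proposition}

The proof uses a Glauber dynamics that resamples more than one edge at a time. Beffara, Faipeur and Oke \cite{BFO25} used enlarged updates to improve the one-edge comparison between random-cluster and product measures. We compare stationary laws through the Poisson equation, as in Stein's method \cite{BN19,RR19}. A block gains in its interior and loses along its boundary, where it cuts through some of the sets $N(e)$. We pay for the loss at each scale with the gain at the next one.

The loss at the last scale is controlled by the following lemma. It is a form of the canonical path bound of Guo and Jerrum \cite{GJ18}, which builds on \cite{JS93,GJ09}. We give the short proof because we need it for multigraphs.

\begin{lemma}\label{lem:paths}
Let $\nu$ be the random-cluster measure with parameter $p\in(0,1)$ and cluster weight $2$ on a multigraph with $m$ edges, loops being allowed. For every increasing $F$ and every edge $f$,
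\[
\Cov_\nu(F,\omega_f)\le3m^2\sum_g\nu(\nabla_gF).
\]
\end{lemma}

\begin{proof}
Let $x=p/(2-p)$ and let $\zeta$ be a Bernoulli percolation with parameter $x$. For a set of edges $\alpha$, let $\partial\alpha$ be its set of vertices of odd degree. For a set of vertices $S$ and a function $h\ge0$,
\[
\sum_{\partial\alpha=S}x^{|\alpha|}\,\EE h(\alpha\cup\zeta)=\sum_\omega x^{|\omega|}(1-x)^{m-|\omega|}\,\#\{\alpha\subset\omega:\partial\alpha=S\}\,h(\omega).
\]
For $S=\emptyset$, the cardinality on the right is a constant multiple of $2^{|\omega|+k(\omega)}$. For other $S$, it either takes the same value or vanishes. Since $2x/(1-x)=p/(1-p)$, setting $\mathcal Z=\sum_{\partial\alpha=\emptyset}x^{|\alpha|}$ we obtain
\begin{equation}\label{eq:sources}
\sum_{\partial\alpha=S}x^{|\alpha|}\,\EE h(\alpha\cup\zeta)\le\mathcal Z\,\nu(h),\qquad\text{with equality if }S=\emptyset.
\end{equation}

Let $\eta,\eta'$ be even subgraphs with law $x^{|\eta|}/\mathcal Z$, independent of each other and of $\zeta$. Then $\eta\cup\zeta$ has law $\nu$. Put $\bar F(\alpha)=\EE F(\alpha\cup\zeta)$. Given $\eta$, the edges of $\eta\cup\zeta$ are independent, so conditioning on $\eta$ yields
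\begin{equation}\label{eq:condeta}
\Cov_\nu(F,\omega_f)\le\nu(\nabla_fF)+\EE\,|\bar F(\eta)-\bar F(\eta')|.
\end{equation}

Every even subgraph is an edge-disjoint union of cycles. By running through these cycles in turn, fix for each even subgraph an ordering of its edges in which every initial segment has at most two odd vertices. Let $g_1,\dots,g_r$ be the ordering of $\eta\triangle\eta'$, and set
\[
\alpha_i=\eta\triangle\{g_1,\dots,g_i\},\qquad\alpha_i'=\eta'\triangle\{g_1,\dots,g_i\}.
\]
Then $\alpha_0=\eta$, $\alpha_r=\eta'$, and
\[
|\bar F(\alpha_i)-\bar F(\alpha_{i-1})|\le\EE\,\nabla_{g_i}F(\alpha_i\cup\zeta),
\]
the expectation being over $\zeta$. We have $|\alpha_i|+|\alpha_i'|=|\eta|+|\eta'|$, and $\partial\alpha_i=\partial\alpha_i'$ has zero or two elements. The triple $(\alpha_i,\alpha_i',g_i)$ determines $(\eta,\eta',i)$, because $\alpha_i\triangle\alpha_i'=\eta\triangle\eta'$. Therefore
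\[
\EE\,|\bar F(\eta)-\bar F(\eta')|\le\frac1{\mathcal Z^2}\sum_{|S|\in\{0,2\}}\sum_g\ \sum_{\partial\alpha'=S}x^{|\alpha'|}\sum_{\partial\alpha=S}x^{|\alpha|}\,\EE\,\nabla_gF(\alpha\cup\zeta).
\]
At most $1+\binom{2m}2\le2m^2$ sets $S$ contribute. We conclude by applying \eqref{eq:sources} to $h=1$ and to $h=\nabla_gF$, and inserting the result in \eqref{eq:condeta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:enhanced}]
For $j\ge0$ and $x\in\bbZ^d$, let $B_{j,x}$ be the set of edges of $G$ with both endpoints in the cube $x+[0,2^j]^d$. Put $K=8dM$, and define rates by
\[
w_0=1,\qquad w_{j+1}=24dK\,2^{-j}w_j.
\]
Thus $w_j=(24dK)^j\,2^{-j(j-1)/2}$. Let $n\ge1$ be an integer depending only on $d$, $M$ and $p_0$, to be chosen at the end. We use the block dynamics with generator
\[
\cL=\sum_{j=0}^nw_j\sum_{x\in\bbZ^d}\big(P_{B_{j,x}}-\mathrm{Id}\big).
\]
Only finitely many terms are non-zero. The dynamics is irreducible, has stationary law $\phi_p$, and preserves increasing functions. Given an increasing function $F_0$, the function
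\[
F=\int_0^\infty\big(e^{t\cL}F_0-\phi_p(F_0)\big)\,dt
\]
is therefore increasing and solves $-\cL F=F_0-\phi_p(F_0)$. Hence
\begin{equation}\label{eq:stein}
\mu(F_0)-\phi_p(F_0)=\sum_{j=0}^nw_j\sum_x\mu\big(F-P_{B_{j,x}}F\big),
\end{equation}
and we must show that the right side is non-positive.

\medskip\noindent\emph{Step 1: a single block.}
Let $U=\sum_e\psi_e-D$, so that $|\nabla_fU|\le K+M$. Let $B=B_{j,x}$ with $j\le n$. Given the edges outside $B$, the conditional law of $\mu$ has density $\rho_B=e^{\varepsilon U}/P_Be^{\varepsilon U}$ with respect to that of $\phi_p$. Thus $\mu(h)=\mu(P_B(\rho_Bh))$ for all $h$, and in particular
\[
\mu(F-P_BF)=\mu\big(\Cov_B(F,\rho_B)\big).
\]
We have $\rho_B=1+O(\varepsilon)$ and, for $f\in B$,
\[
\nabla_f\rho_B(\omega)=\rho_B(\omega\setminus\{f\})\big(e^{\varepsilon\nabla_fU(\omega)}-1\big)=\varepsilon\nabla_fU(\omega)+O(\varepsilon^2),
\]
with constants depending only on $d$, $M$ and $n$. Choose $\varepsilon_0$ so small that for all these blocks,
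\[
\tfrac12\le\rho_B\le2,\qquad\nabla_f(\rho_B-\varepsilon U)\le\varepsilon/2\quad(f\in B).
\]
The first condition implies
\begin{equation}\label{eq:two}
\tfrac12\,\mu(P_Bh)\le\mu(h)\le2\,\mu(P_Bh)\qquad\text{for all }h\ge0.
\end{equation}

Let $\partial B$ be the set of $f\in B$ that belong to some $N(e)\not\subset B$. In $\Cov_B(F,U)$, the terms $\psi_e$ with $N(e)\subset B$ contribute non-positively, since they are repulsive. The sum of the other $\psi_e$ has gradient at most $K$ on $\partial B$ and zero on $B\setminus\partial B$. Finally $\nabla_f(-D)\le-1$. Set
\[
\mathcal I(f,B)=\mu\big(\Cov_B(F,\omega_f)\big)\ge0.
\]
Then \eqref{eq:fkg} gives
\[
\mu(F-P_BF)\le\varepsilon\Big(K\sum_{f\in\partial B}\mathcal I(f,B)-\frac12\sum_{f\in B}\mathcal I(f,B)\Big).
\]
With the notation
\[
S_j=\sum_x\sum_{f\in B_{j,x}}\mathcal I(f,B_{j,x}),\qquad T_j=\sum_x\sum_{f\in\partial B_{j,x}}\mathcal I(f,B_{j,x}),
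\]
we deduce from \eqref{eq:stein} that
\begin{equation}\label{eq:balance}
\mu(F_0)-\phi_p(F_0)\le\varepsilon\sum_{j=0}^nw_j\big(KT_j-\tfrac12S_j\big).
\end{equation}

\medskip\noindent\emph{Step 2: two consecutive scales.}
Let $B'$ be a block of scale at most $n$, and let $B$ be any set with $f\in B\subset B'$. Take $h=\omega_f$ in \eqref{eq:total}. The last term there is non-negative by the FKG inequality, so \eqref{eq:two} yields
\begin{equation}\label{eq:mono}
\mathcal I(f,B)\le2\,\mathcal I(f,B').
\end{equation}
A cube of side $2^j$ lies in $(2^j+1)^d$ cubes of side $2^{j+1}$. Averaging \eqref{eq:mono} over them, we get for $j<n$ and $f\in B_{j,x}$
\[
\mathcal I(f,B_{j,x})\le\frac2{(2^j+1)^d}\sum_{y:\,f\in B_{j+1,y}}\mathcal I(f,B_{j+1,y}).
\]
If $f\in\partial B_{j,x}$, each endpoint of $f$ is within distance $3$ of a lattice point outside the cube. For a given $f$, this happens for at most $6d(2^j+1)^{d-1}$ values of $x$. Therefore $T_j\le12d\,2^{-j}S_{j+1}$, and by the choice of the rates,
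\[
w_jKT_j\le\tfrac12w_{j+1}S_{j+1}\qquad(j<n).
\]
The sum in \eqref{eq:balance} now telescopes. As $T_n\le S_n$,
\begin{equation}\label{eq:telescope}
\mu(F_0)-\phi_p(F_0)\le\varepsilon\big(Kw_nS_n-\tfrac12S_0\big).
\end{equation}

\medskip\noindent\emph{Step 3: the last scale.}
A block of scale $n$ has at most $d(2^n+1)^d$ edges, and an edge lies in at most $(2^n+1)^d$ such blocks. Applying Lemma \ref{lem:paths} to the conditional laws, and then \eqref{eq:two}, we find
\[
S_n\le6d^3(2^n+1)^{4d}\sum_{g\in E}\mu(\nabla_gF).
\]
On the other hand,
\[
\Cov_{\{g\}}(F,\omega_g)=\pi_g(1-\pi_g)\nabla_gF\ge\tfrac12p_0^2\,\nabla_gF.
\]
Every edge lies in a block of scale $0$, so \eqref{eq:mono} gives $\sum_g\mu(\nabla_gF)\le4p_0^{-2}S_0$. Consequently,
\[
Kw_nS_n\le24d^3p_0^{-2}K\,(2^n+1)^{4d}\,(24dK)^n\,2^{-n(n-1)/2}\,S_0.
\]
The coefficient of $S_0$ depends only on $d,M,p_0,n$, and it tends to zero as $n\to\infty$. Choose $n$ so that it is at most $1/2$. The right side of \eqref{eq:telescope} is then non-positive.
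\end{proof}

\section{A random-cluster representation at weak exchange}\label{sec:rep}

In this section $J\in I$, $p=1-e^{-2J}$, $a>0$ and $0\le b\le a$. Constants depend only on $d$ and $I$. Let $\cF_A$ be the increasing event that every cluster contains an even number of vertices of $A$. Recall that $\langle\sigma_A\rangle_J=\phi_p(\cF_A)$.

We will obtain a similar formula for the quantum model. To state it, set
\[
\varepsilon=(a+b)^2,\qquad\theta=\frac{4ab}{(a+b)^2}\in[0,1],\qquad r(\ell)=1-\frac{1-e^{-4J\ell}}p.
\]
On $[0,1/2]$, the function $r$ decreases strictly from $1$ to $0$. Given $A\subset V$, let $\chi_e(\ell)=1-2\ell$ if $e$ has exactly one endpoint in $A$, and $\chi_e(\ell)=1$ otherwise. Define
\begin{equation}\label{eq:g}
g_e(\omega)=\int_0^{1/2}\chi_e(\ell)\prod_{f\sim e}\Big(e^{2J\ell}\,r(\ell)^{\omega_f}\Big)\,d\ell.
\end{equation}
This is a bounded, positive and decreasing function of the edges $f\sim e$.

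\begin{proposition}\label{prop:rep}
There exist $a_0,C>0$ such that for $a\le a_0$ there are positive functions $W_A$ on $\{0,1\}^E$, indexed by $A\subset V$, with the following properties.
\begin{enumerate}
\item $\langle Z_A\rangle_{J,a,b}=\phi_p(\mathbf 1_{\cF_A}W_A)/\phi_p(W_\emptyset)$.
\item $e^{-Ca^2|A|}\le\phi_p(W_A)/\phi_p(W_\emptyset)\le1$.
\item One has
\[
\log W_A=\varepsilon\sum_{e\in E}\Big(1-\frac{\theta\,\omega_e}p\Big)g_e+R,
\]
where $|\nabla_fR|\le Ca^3$ for all $f\in E$.
\end{enumerate}
\end{proposition}

We will use the theorem of Koteck\'y and Preiss \cite{KP86} in the following form. Consider finitely many polymers $\gamma$, with sizes $|\gamma|\ge1$, complex weights $z(\gamma)$ and a reflexive symmetric incompatibility relation. Assume that for every $\gamma$,
\begin{equation}\label{eq:kp}
\sum_{\gamma'\text{ incompatible with }\gamma}|z(\gamma')|\,e^{|\gamma'|}\le|\gamma|.
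\end{equation}
Then the sum of $\prod z(\gamma)$ over all compatible families of polymers does not vanish. Its logarithm, continued from zero weights, is a sum of terms indexed by clusters of polymers, each depending only on the weights in its cluster. The absolute values of the terms whose cluster is incompatible with a given $\gamma$ sum to at most $|\gamma|$.

\begin{proof}[Proof of Proposition \ref{prop:rep}]
\emph{Step 1: the path integral.}
The operator $aX_uX_v+bY_uY_v$ flips two spins $s_u,s_v$ with amplitude $a-bs_us_v\ge0$. A \emph{history} is a finite set $\bh\subset E\times(0,1)$ in which, for every vertex $u$, the number of points whose edge contains $u$ is even. We equip histories with the measure $d\bh$ given by counting measure on the edges and Lebesgue measure on the ordered times.

For almost every $\bh$ and every $u$, there is a unique right-continuous function $\xi_u:[0,1]\to\{\pm1\}$ that changes sign exactly at the points whose edge contains $u$ and satisfies $\int_0^1\xi_u>0$. The periodic spin trajectories that flip according to $\bh$ are exactly $(\sigma_u\xi_u(t))_{u\in V}$, with $\sigma\in\{\pm1\}^V$. Thus $\sigma_u$ is the value that the spin at $u$ takes for most of the time.

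For $e=uv$, write $\sigma_e=\sigma_u\sigma_v$, $\xi_e=\xi_u\xi_v$ and $m_e=\int_0^1\xi_e$. Note that $\xi_e$ does not jump at the points of $\bh$ on $e$. For $s=\pm1$, set
\[
y_e(s)=e^{-J(1-m_e)s}\prod_{t:\,(e,t)\in\bh}\big(a-bs\,\xi_e(t)\big)\ge0.
\]
For $A,A'\subset V$, with $\xi_A=\prod_{u\in A}\xi_u$, define
\[
\Xi(A',A)=\sum_\sigma\sigma_{A'}\int d\bh\ \xi_A(0)\prod_{e\in E}e^{J\sigma_e}y_e(\sigma_e).
\]
The Dyson expansion in the transverse terms reads $\tr(Z_Ae^{-H})=\Xi(A,A)$. Since $y_e\ge0$, we also have $\Xi(\emptyset,A)\le\Xi(\emptyset,\emptyset)$.

\medskip\noindent\emph{Step 2: from spins to edges.}
To a function $y$ on $\{\pm1\}$, associate the function $\hat y$ on $\{0,1\}$ given by
\[
\hat y(0)=y(-1),\qquad\hat y(1)=y(-1)+\frac{y(1)-y(-1)}p.
\]
Checking the two values of $s$, we see that
\[
e^{Js}y(s)=e^J\big((1-p)\,\hat y(0)+p\,\hat y(1)\mathbf 1_{\{s=1\}}\big).
\]
Insert this identity at every edge, expand the product and sum over $\sigma$. The result is that $\Xi(A',A)$ equals $\phi_p(\mathbf 1_{\cF_{A'}}W_A)$ up to a positive factor independent of $A$ and $A'$, where
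\[
W_A(\omega)=\int d\bh\ \xi_A(0)\prod_{e\in E}\hat y_e(\omega_e).
\]
This proves (1) and shows that $\phi_p(W_A)\le\phi_p(W_\emptyset)$. The factors $\hat y_e(1)$ can be negative, so the positivity of $W_A$ remains to be proved.

\medskip\noindent\emph{Step 3: the cluster expansion.}
Call two edges \emph{close} if some edge of $G$ has a vertex in common with each of them. A polymer is a non-empty set of edges that is connected for this relation. Two polymers are incompatible if they contain close edges.

The edges used by a history split into compatible polymers. Each vertex and each edge of $G$ meets at most one of them, and $\hat y_e\equiv1$ if $e$ meets none. Hence $W_A(\omega)$ is a polymer partition function, in which $z(\gamma)$ is the integral over the histories that use exactly the edges of $\gamma$. This weight depends on $\omega_f$ only if $f$ meets $\gamma$. It depends on whether $u\in A$ only if $u$ is a vertex of $\gamma$.

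Replace $(a,b)$ by $(\lambda,\lambda b/a)$ with $\lambda\in\bbC$. If $e$ carries $n_e$ points, then $|\hat y_e|\le(2e^{2J}/p)(2|\lambda|)^{n_e}$. At most $4d|\gamma|$ edges meet $\gamma$, so
\[
|z(\gamma)|\le\Big((2e^{2J}/p)^{4d}\,\big(e^{2|\lambda|}-1\big)\Big)^{|\gamma|}.
\]
The number of polymers of size $k$ that contain an edge close to a given edge is at most exponential in $k$. There is thus a constant $\lambda_0>0$ such that \eqref{eq:kp} holds for $|\lambda|\le\lambda_0$. In this disc, $W_A(\omega)$ does not vanish and its logarithm is analytic. For real $\lambda$ it is real, and it equals $1$ at $\lambda=0$, so it is positive.

Changing $\omega_f$ affects only the clusters that are incompatible with the polymer $\{f\}$. The same is true of adding an endpoint of $f$ to $A$. Therefore, for $|\lambda|\le\lambda_0$,
\begin{equation}\label{eq:disc}
|\nabla_f\log W_A|\le2,\qquad|\log W_A-\log W_\emptyset|\le2|A|.
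\end{equation}

\medskip\noindent\emph{Step 4: the second-order term.}
A history with $k$ points contributes a multiple of $\lambda^k$. No history has one point. A history with two points has both on the same edge $e$, at times $t_1<t_2$. Let $\ell=\min(t_2-t_1,1-t_2+t_1)$. Then $\xi_e\equiv1$, and $m_f=1-2\ell$ for $f\sim e$. At $\lambda=a$ we obtain
\[
\hat y_e(\omega_e)=\varepsilon\Big(1-\frac{\theta\,\omega_e}p\Big),\qquad\hat y_f(\omega_f)=e^{2J\ell}\,r(\ell)^{\omega_f}\quad(f\sim e),
\]
and all other factors equal $1$. The pairs with $t_2-t_1=\ell$ have measure $(1-\ell)\,d\ell$, and for them $\xi_u(0)=1$ at both endpoints of $e$. The pairs with $t_2-t_1=1-\ell$ have measure $\ell\,d\ell$, and for them $\xi_u(0)=-1$ at both endpoints. Together with the sign $\xi_A(0)$, this produces the weight $\chi_e(\ell)\,d\ell$.

Thus $\log W_A$ vanishes to second order at $\lambda=0$, and its quadratic term, evaluated at $\lambda=a$, is the sum displayed in (3). For $a\le\lambda_0/2$, Cauchy's estimates and \eqref{eq:disc} give
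\[
|\nabla_fR|\le4(a/\lambda_0)^3,\qquad|\log W_A-\log W_\emptyset|\le4|A|(a/\lambda_0)^2.
\]
This proves (3) and completes the proof of (2).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Comparison with the Ising model}

We first record how a linear tilt changes the coupling. Given $J\in I$ and $s\ge0$, define $J_s\le J$ by $e^{2J_s}-1=e^{-s}(e^{2J}-1)$, and let $p_s=1-e^{-2J_s}$. Then
\begin{equation}\label{eq:tilt}
\phi_p\propto e^{s|\omega|}\,\phi_{p_s}.
\end{equation}
For $s\le1$, the difference $J-J_s$ lies between two positive constant multiples of $s$, and $p_s$ stays in a compact subset of $(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We may assume $a>0$. Let $\mu_A$ be the probability measure proportional to $W_A\,\phi_p$. By parts (1) and (2) of Proposition \ref{prop:rep},
\begin{equation}\label{eq:muA}
e^{-Ca^2|A|}\,\mu_A(\cF_A)\le\langle Z_A\rangle_{J,a,b}\le\mu_A(\cF_A).
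\end{equation}

We have $a^2\le\varepsilon\le4a^2$, so part (3) gives $|\nabla_f\log W_A|\le C'a^2$. For $s=C'a^2$, the function $e^{s|\omega|}W_A$ is increasing. By \eqref{eq:tilt} and the FKG inequality, $\phi_{p_s}\preceq\mu_A$. This proves the lower bound.

For the upper bound, let
\[
\kappa=\min_{J\in I}\ \frac12\int_{1/8}^{1/4}\big(1-r(\ell)\big)\,r(\ell)^{4d}\,d\ell>0.
\]
By \eqref{eq:g}, we have $g_e\ge\kappa$, and $\nabla_fg_e\le-\kappa$ for all $f\sim e$. Set
\[
\psi_e=\theta\Big(1-\frac{\omega_e}p\Big)(g_e-\kappa),\qquad D_0=\sum_{e\in E}\Big(\frac{\theta\kappa}p\,\omega_e-(1-\theta)g_e\Big).
\]
Then
\[
\sum_e\Big(1-\frac{\theta\,\omega_e}p\Big)g_e=\sum_e\psi_e-D_0+\theta\kappa|E|.
\]
Every edge of a domain is adjacent to another one, so $\nabla_fD_0\ge\theta\kappa+(1-\theta)\kappa=\kappa$ for all $f$.

Now take $s=\kappa\varepsilon/4$. By \eqref{eq:tilt} and part (3) of Proposition \ref{prop:rep},
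\[
\mu_A\propto\exp\Big(\varepsilon\sum_e\psi_e-\varepsilon D\Big)\phi_{p_s},\qquad D=D_0-\frac\kappa4|\omega|-\frac R\varepsilon.
\]
If $a_0$ is small enough, then $|\nabla_fR|\le\kappa\varepsilon/4$, and so $\nabla_fD\ge\kappa/2$. Both $\nabla_fD$ and $|\psi_e|$ are bounded by a constant. Since $p_s\le p$, Lemma \ref{lem:repulsive} shows that each $\psi_e$ is repulsive for $\phi_{p_s}$.

After decreasing $a_0$ once more, Proposition \ref{prop:enhanced} applies to the functions $2\psi_e/\kappa$ and $2D/\kappa$, with strength $\kappa\varepsilon/2$. It gives $\mu_A\preceq\phi_{p_s}$. By \eqref{eq:muA},
\[
\langle Z_A\rangle_{J,a,b}\le\phi_{p_s}(\cF_A)=\langle\sigma_A\rangle_{J_s},
\]
and $J_s\le J-ca^2$ for a constant $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $a_0$ and $c$ be given by Theorem \ref{thm:weak} for the interval $[\min I,\max I+1]$. Set
\[
a'=\min(a_0,a_1/2),\qquad\delta=c\,a'^2/2,\qquad b_0=\min(\delta,\ a_1/2,\ \min I,\ 1).
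\]
For $a\ge a_1$ and $|b|\le b_0$, Proposition \ref{prop:crude} and Theorem \ref{thm:weak} give
\[
0\le\langle Z_A\rangle_{J,a,b}\le\langle Z_A\rangle_{J+|b|,a',0}\le\langle\sigma_A\rangle_{J+|b|-2\delta}\le\langle\sigma_A\rangle_{J-\delta}.\qedhere
\]
\end{proof}

\subsection{Bounds on the critical points}

In both proofs we take $I=[\beta_c/2,2\beta_c]$ and $\Delta_0\le1$. For $\beta<\beta_c/2$, Proposition \ref{prop:crude} with $a'=0$ bounds the two-point function by that of the Ising model with coupling $\beta(1+|\Delta|)<\beta_c$. These values of $\beta$ are thus disordered, and it remains to consider $\beta\in I$.

\begin{proof}[Proof of Theorem \ref{thm:xxz}]
By symmetry we may assume $\Delta\ge0$. Choose $\Delta_0$ with $2\beta_c\Delta_0\le a_0$, and apply Theorem \ref{thm:weak} with $J=\beta$ and $a=b=\beta\Delta$. There are constants $c',C'>0$ such that for $\beta\in I$, in every domain,
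\[
e^{-2C'\Delta^2}\langle\sigma_x\sigma_y\rangle_{\beta-C'\Delta^2}\le\langle Z_xZ_y\rangle\le\langle\sigma_x\sigma_y\rangle_{\beta-c'\Delta^2}.
\]
We decrease $\Delta_0$ so that $\max(c',C')\Delta_0^2<\beta_c/2$. Then every $\beta<\beta_c+c'\Delta^2$ is disordered, and every $\beta\in(\beta_c+C'\Delta^2,2\beta_c]$ is ordered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:xy}]
Apply Theorem \ref{thm:strong} with $a_1=\beta_c/2$, $J=a=\beta$ and $b=\beta\Delta$, choosing $\Delta_0$ so that $2\beta_c\Delta_0\le b_0$. We may assume $\delta\le\beta_c$. Then every $\beta\in I$ with $\beta<\beta_c+\delta$ is disordered.
\end{proof}

\section{Open problems}

The smallness of the exchange is used twice, in the cluster expansion and in the linearisation within each block. For larger $\Delta$ we only have Proposition \ref{prop:crude}, which at the isotropic point gives $\beta_c^-\ge\beta_c/2$.

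\begin{question}
Does $\langle Z_xZ_y\rangle_{J,a,b}\le\langle\sigma_x\sigma_y\rangle_J$ hold for all $0\le b\le a\le J$? In particular, is the Curie temperature of the quantum Heisenberg ferromagnet on $\bbZ^3$ below the critical temperature of the Ising model?
\end{question}

The easy-axis antiferromagnet corresponds to $b=-a$. Its second-order term is a positive multiple of $\sum_e\omega_eg_e$, so each flipped pair strengthens its own edge while weakening the adjacent ones. In view of Remark \ref{rem:edge}, the sign of the shift should then come from a quantitative balance between these two effects.

\begin{question}
Does a weak exchange lower the N\'eel temperature of the Ising antiferromagnet on $\bbZ^d$?
\end{question}

Finally, the two constants in Theorem \ref{thm:xxz} are far apart.

\begin{question}
Do $(\beta_c^--\beta_c)/\Delta^2$ and $(\beta_c^+-\beta_c)/\Delta^2$ converge to a common limit as $\Delta\to0$?
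\end{question}

\begin{thebibliography}{Ope26b}

\bibitem[ABF87]{ABF87} M. Aizenman, D. J. Barsky and R. Fern\'andez, \emph{The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys. 47 (1987).

\bibitem[AG91]{AG91} M. Aizenman and G. Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. 63 (1991).

\bibitem[AN94]{AN94} M. Aizenman and B. Nachtergaele, \emph{Geometric aspects of quantum spin states}, Comm. Math. Phys. 164 (1994).

\bibitem[BFO25]{BFO25} V. Beffara, C. Faipeur and T. Oke, \emph{A new bound for the critical point of the FK model for $q<1$}, arXiv:2512.16486 (2025).

\bibitem[BLU16]{BLU16} C. Benassi, B. Lees and D. Ueltschi, \emph{Correlation inequalities for the quantum XY model}, J. Stat. Phys. 164 (2016).

\bibitem[BLU17]{BLU17} C. Benassi, B. Lees and D. Ueltschi, \emph{Correlation inequalities for classical and quantum XY models}, in Advances in Quantum Mechanics, Springer, 2017.

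\bibitem[BGK93]{BGK93} C. Bezuidenhout, G. Grimmett and H. Kesten, \emph{Strict inequality for critical values of Potts models and random-cluster processes}, Comm. Math. Phys. 158 (1993).

\bibitem[BKU96]{BKU96} C. Borgs, R. Koteck\'y and D. Ueltschi, \emph{Low temperature phase diagrams for quantum perturbations of classical spin systems}, Comm. Math. Phys. 181 (1996).

\bibitem[BN19]{BN19} G. Bresler and D. Nagaraj, \emph{Stein's method for stationary distributions of Markov chains and application to Ising models}, Ann. Appl. Probab. 29 (2019).

\bibitem[DW67]{DW67} N. W. Dalton and D. W. Wood, \emph{Critical behaviour of the simple anisotropic Heisenberg model}, Proc. Phys. Soc. 90 (1967).

\bibitem[DFF96]{DFF96} N. Datta, R. Fern\'andez and J. Fr\"ohlich, \emph{Low-temperature phase diagrams of quantum lattice systems. I}, J. Stat. Phys. 84 (1996).

\bibitem[Fis66]{Fis66} M. E. Fisher, \emph{Quantum corrections to critical-point behavior}, Phys. Rev. Lett. 16 (1966).

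\bibitem[Gal71]{Gal71} G. Gallavotti, \emph{A proof of the Griffiths inequalities for the XY model}, Stud. Appl. Math. 50 (1971).

\bibitem[Gin69]{Gin69} J. Ginibre, \emph{Existence of phase transitions for quantum lattice systems}, Comm. Math. Phys. 14 (1969).

\bibitem[Gri06]{Gri06} G. Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem[GJ09]{GJ09} G. Grimmett and S. Janson, \emph{Random even graphs}, Electron. J. Combin. 16 (2009).

\bibitem[GJ18]{GJ18} H. Guo and M. Jerrum, \emph{Random cluster dynamics for the Ising model is rapidly mixing}, Ann. Appl. Probab. 28 (2018).

\bibitem[Hol74]{Hol74} R. Holley, \emph{Remarks on the FKG inequalities}, Comm. Math. Phys. 36 (1974).

\bibitem[HS69]{HS69} C. A. Hurst and S. Sherman, \emph{Griffiths' theorems for the ferromagnetic Heisenberg model}, Phys. Rev. Lett. 22 (1969).

\bibitem[JS93]{JS93} M. Jerrum and A. Sinclair, \emph{Polynomial-time approximation algorithms for the Ising model}, SIAM J. Comput. 22 (1993).

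\bibitem[Ken85]{Ken85} T. Kennedy, \emph{Long range order in the anisotropic quantum ferromagnetic Heisenberg model}, Comm. Math. Phys. 100 (1985).

\bibitem[KP86]{KP86} R. Koteck\'y and D. Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. 103 (1986).

\bibitem[Ope26a]{Ope26a} OpenAI, \emph{Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprint, github.com/openai/math (2026).

\bibitem[Ope26b]{Ope26b} OpenAI, \emph{Conformal universality of bulk Ising correlations under weak interactions}, preprint, github.com/openai/math (2026).

\bibitem[Pea79]{Pea79} P. A. Pearce, \emph{An inequality for spin-$s$ X--Y ferromagnets}, Phys. Lett. A 70 (1979).

\bibitem[Pre75]{Pre75} C. Preston, \emph{Spatial birth-and-death processes}, Bull. Inst. Internat. Statist. 46 (1975).

\bibitem[RR19]{RR19} G. Reinert and N. Ross, \emph{Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs}, Ann. Appl. Probab. 29 (2019).

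\bibitem[RS26]{RS26} C. Rouz\'e and D. Stilck Fran\c{c}a, \emph{Rapid mixing of Gibbs samplers via quantum Dobrushin--Shlosman conditions}, arXiv:2610.03578 (2026).

\bibitem[Suz73]{Suz73} M. Suzuki, \emph{Correlation inequalities and phase transition in the generalized X--Y model}, J. Math. Phys. 14 (1973).

\bibitem[T\'ot93]{Tot93} B. T\'oth, \emph{Improved lower bound on the thermodynamic pressure of the spin $1/2$ Heisenberg ferromagnet}, Lett. Math. Phys. 28 (1993).

\end{thebibliography}

\end{document}
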